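\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\kk}{\Bbbk}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\git}{/\!/}

\title{Complete families of orbits in quotient stacks and moduli stacks}
\author{Claude}
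\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Geometric invariant theory divides a quotient stack into strata with coarse moduli spaces, which are projective under hypotheses of the form `semistability coincides with stability'. We determine what remains of projectivity without such hypotheses. For every instability stratum, and for every action of a linear algebraic group on a projective variety, there is a family over a projective base in which each orbit occurs a finite, nonzero number of times. Over $\CC$ the orbits in an instability stratum are classified by a compact Hausdorff space extending the Kempf--Ness quotient. Both results apply to all sheaves of any fixed Harder--Narasimhan type. The repetition in the first cannot be removed. Stratifications with projective geometric quotients exist for all actions of a group if and only if its identity component is a central torus, and for semistable rank two bundles on a curve of genus $g$ the least possible number of repetitions of a general bundle lies between $g-1$ and $6g-4$.
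\end{abstract}

\maketitle

\section{Introduction}\label{sec intro}

Let $H$ be a linear algebraic group acting linearly on a projective variety $X$ over an algebraically closed field $\kk$ of characteristic $0$. When the unipotent radical of $H$ is internally graded, B\'erczi, Hoskins and Kirwan \cite{BHK} describe a stratification of $X$ whose strata have geometric quotients. For a reductive group it refines the Hesselink--Kempf--Kirwan--Ness (HKKN) stratification $\{S_\beta\}$ \cite{Hess,Kempf,K,Ness}, and its purpose is to provide moduli spaces for unstable objects. Those authors note that the quotients are projective under suitable hypotheses on stabilisers, and they expect projectivity in the case of unstable curves. This paper asks how far \emph{all} the orbits can be classified by complete spaces when no hypothesis is imposed.

The existing constructions obtain completeness at a price. Mumford's quotient \cite{GIT} is projective, but it identifies a semistable orbit with the orbits in its closure. The constructions of non-reductive geometric invariant theory (GIT) \cite{BDHK,HJ,HHJ,Modin,CM} separate unstable objects under assumptions which make the unipotent stabilisers flat; see \cite{CM} for the most recent and general form. If these assumptions fail one can restrict to a locus where they hold, and lose completeness, or blow up as in \cite{K2,BDHK}, and add boundary points which no longer correspond finitely to the original objects.

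Our first result keeps every object and adds none. Call a morphism $M\to[Y/H]$ from a projective variety a \emph{finite parametrisation} if every $H$-orbit in $Y$ occurs at a finite, nonzero number of points of $M$.

\begin{thm}\label{thmA}
Let $R$ be a reductive subgroup of a linear algebraic group $H$. Let $R$ act linearly on a projective variety $\overline Y$, and suppose that its action on the semistable locus $Y=\overline Y^{ss,R}$ extends to an action of $H$. Then $[Z/H]$ has a finite parametrisation for every closed $H$-invariant subvariety $Z$ of $Y$. In particular the following stacks have finite parametrisations:
\begin{enumerate}[label=\emph{\roman*})]
\item $[X/H]$, for any action of a linear algebraic group on a projective variety;
\item $[S_\beta/G]$, for every HKKN stratum of a linear action of a connected reductive group $G$, including the semistable stratum;
\item $[X^0_{\min}/H]$, when $H$ has internally graded unipotent radical and $X^0_{\min}$ is the open set attracted to the minimal weight space of the grading.
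\end{enumerate}
\end{thm}

Over $\CC$ the repetition can be removed if we give up algebraicity. Let $K$ be a maximal compact subgroup of $G$. The theorems of Kempf and Ness \cite{KN,Ness} provide a compact set $C_\beta\subseteq S_\beta$ which meets each closed orbit of $S_\beta$ in a single $K$-orbit. This extends to all orbits.

\begin{thm}\label{thmB}
Let $\kk=\CC$ and let $S_\beta$ be an HKKN stratum. There is a compact $K$-invariant set $N_\beta$, with $C_\beta\subseteq N_\beta\subseteq S_\beta$, which meets every $G$-orbit in $S_\beta$ in exactly one $K$-orbit. Moreover $S_\beta\setminus GC_\beta$ is a finite disjoint union of $G$-invariant locally closed subvarieties $\Sigma_i$ with geometric quotients, such that each map $(N_\beta\cap\Sigma_i)/K\to\Sigma_i/G$ is a homeomorphism for the classical topology.
\end{thm}

Thus the coarse moduli spaces of the pieces fit together into one compact Hausdorff space $N_\beta/K$. It would be better still to have strata whose geometric quotients are themselves projective. We determine exactly when this is always possible, allowing any stratification at all.

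\begin{thm}\label{thmC}
For a linear algebraic group $H$ the following are equivalent.
\begin{enumerate}[label=\emph{\roman*})]
\item Every projective variety with a linear $H$-action has a finite stratification by invariant locally closed subvarieties with projective geometric quotients.
\item The identity component of $H$ is a torus contained in the centre of $H$.
\end{enumerate}
If these conditions fail, then $H$ has a representation $V$ such that no nonempty invariant open subset of $\PP(V)$ has a projective geometric quotient.
\end{thm}

Finally, the number of repetitions in Theorem \ref{thmA} can be forced to be large. Theorem \ref{thm lower} gives a lower bound whenever a closed semistable orbit has connected semisimple stabiliser. In the most classical example this bound has the correct order of growth.

\begin{thm}\label{thmD}
Let $C$ be a smooth projective curve of genus $g\geq2$. In any finite parametrisation of the stack of semistable rank two bundles on $C$ with trivial determinant, a general bundle occurs at least $g-1$ times. There is one in which each stable bundle occurs at most $6g-4$ times.
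\end{thm}

Theorem \ref{thmA} is an analogue, for stabilisers of arbitrary and varying dimension, of the finite covers which Seshadri \cite{Sesh} and Koll\'ar \cite{Kol} construct for proper actions. Its proof adapts the argument by hypersurface sections which Kresch and Vistoli \cite{KV} use for Deligne--Mumford stacks; removing a bad locus of large codimension in this way goes back to Godeaux and Serre. Open subsets with complete quotients for $\GG_m$ and $\SL(2)$ were studied by Bia{\l}ynicki-Birula and Sommese \cite{BBS} (see also \cite{Zhang}), and the implication ii) $\Rightarrow$ i) in Theorem \ref{thmC} is a familiar use of a generic linearisation. The lower bound in Theorem \ref{thmD} rests on the theorem of Gaffney and Lazarsfeld \cite{GL} on higher ramification loci.

These results have limitations. The families and the sets $N_\beta$ depend on choices and have no universal property. Theorem \ref{thmC} concerns all actions of a group, so it does not decide whether the particular strata of unstable curves considered in \cite{BHK} have projective quotients; for curves we prove only the statement with finite repetition (Corollary \ref{cor curves}).

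In $\S$\ref{sec GIT} we collect the results that will be used. Theorems \ref{thmA} and \ref{thmB} are proved in $\S$\ref{sec families} and $\S$\ref{sec compact}. The obstructions are the subject of $\S$\ref{sec obstr}, and $\S$\ref{sec appl} treats toric hypersurfaces, sheaves and singular curves.

\section{GIT, instability and families of orbits}\label{sec GIT}

A variety is a reduced separated scheme of finite type over $\kk$, not necessarily irreducible or connected. Points are closed points.

\subsection{The HKKN stratification}\label{sec HKKN}

Let a connected reductive group $G$ act linearly on a projective variety $X\subseteq\PP(V)$, and fix an invariant inner product. The resulting strata $S_\beta$ have the following properties \cite{K,HK}; see also \cite[$\S$2.1]{BHK}.
\begin{enumerate}
\item The semistable locus is $S_0$, and $\overline{S_\beta}\setminus S_\beta$ lies in the union of the $S_\gamma$ with $\|\gamma\|>\|\beta\|$.
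\item We have $S_\beta\cong G\times^{P_\beta}Y^{ss}_\beta$ for a parabolic subgroup $P_\beta$ with Levi subgroup $L_\beta$. Here $Y_\beta^{ss}$ is the $L_\beta$-semistable locus of a projective subvariety $\overline Y_\beta$ of $X$, for the linearisation twisted by the rational character corresponding to $\beta$. It retracts onto the semistable locus $Z^{ss}_\beta$ of an $L_\beta$-invariant projective subvariety $Z_\beta$.
\end{enumerate}
When $\kk=\CC$, choose a $K$-invariant Hermitian form on $V$. Let $f$ be the norm-square of the moment map and $\varphi_t$ its negative gradient flow on $\PP(V)$. We then have two further properties \cite{KN,K,Ness}.
\begin{enumerate}[resume]
\item The flow is $K$-equivariant and preserves every $G$-orbit. For $x\in S_\beta$ the function $f(\varphi_t(x))$ decreases to $\|\beta\|^2$ as $t\to\infty$.
\item A $G$-orbit meets $C_\beta=\{x\in S_\beta: f(x)=\|\beta\|^2\}$ in at most one $K$-orbit. It meets $C_\beta$ precisely when it contains a closed $L_\beta$-orbit of $Z_\beta^{ss}$. In particular $GC_\beta$ is constructible.
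\end{enumerate}

\subsection{Families of orbits}

Let a linear algebraic group $H$ act on a variety $Y$.

\begin{definition}
A \emph{family of orbits} over a variety $M$ is a morphism $M\to[Y/H]$, that is, a principal $H$-bundle $\widetilde M\to M$ with an equivariant morphism $\widetilde M\to Y$. The orbit \emph{occurring} at a point of $M$ is the image of the fibre of $\widetilde M$ over that point. The family is \emph{complete} if $M$ is projective, and has \emph{finite repetition} if no orbit occurs infinitely often.
\end{definition}

So a finite parametrisation is a complete family with finite repetition in which every orbit occurs.

\begin{rmk}\label{rmk count}
Suppose that a family over $M$ has finite repetition. The image $I$ of $\widetilde M$ in $M\times Y$ is constructible and has finite fibres over $Y$, so the number of repetitions is bounded. If all the orbits which occur have dimension $j$, then $\dim I=\dim M+j$, and hence their union is a constructible set of dimension $\dim M+j$.
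\end{rmk}

\subsection{Two further results}

\begin{thm}[Mostow \cite{Mos}]\label{mostow}
Let $G$ be a connected complex reductive group with maximal compact subgroup $K$, and let $F$ be an algebraic subgroup such that $K\cap F$ is maximal compact in $F$. Then $G/F$ is $K$-equivariantly diffeomorphic to $K\times^{K\cap F}E$ for a real representation $E$ of $K\cap F$.
\end{thm}

Every algebraic subgroup has a conjugate of this kind. So $K\backslash G/F\cong E/(K\cap F)$ is always contractible.

Let $\pi:X'\to X$ be a finite surjective morphism of irreducible varieties, with $X'$ normal and $X$ nonsingular. Each point of $X'$ has a local degree, and the local degrees in any fibre add up to $\deg\pi$.

\begin{thm}[Gaffney--Lazarsfeld {\cite[$\S$2]{GL}}; see also {\cite[$\S$3.4]{Laz}}]\label{gl}
The set of points of $X'$ of local degree greater than $\ell$ is closed, and each of its irreducible components has codimension at most $\ell$.
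\end{thm}

\section{Constructing complete families}\label{sec families}

The aim of this section is to prove Theorem \ref{thmA}. We first construct a large family whose base has a projective completion with small boundary, and then cut it down by hypersurfaces. The following lemma allows all orbits to be treated at once (\textit{cf.}\ \cite{KV}).

\begin{lemma}\label{cut}
Let $T$ be a variety and $\cF\subseteq T\times\PP^s$ a constructible set whose fibres $\cF_t$ have dimension at most $e$, where $e\geq1$. If $a\geq\max(1,\dim T)$, then a general hypersurface $D$ of degree $a$ satisfies $\dim(\cF_t\cap D)\leq e-1$ for every $t\in T$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the projective space of hypersurfaces of degree $a$. The set of pairs $(t,D)\in T\times\Lambda$ with $\dim(\cF_t\cap D)=e$ is constructible. For such a pair, $D$ contains one of the finitely many $e$-dimensional components of $\overline{\cF_t}$. Containing a given infinite set imposes at least $a+1$ independent linear conditions on $D$, since any $a+1$ distinct points do. So the set of these pairs has dimension at most $\dim T+\dim\Lambda-a-1<\dim\Lambda$.
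\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
We use Noetherian induction on $Z$. Since we can take disjoint unions of families, we may assume that $Z$ is nonempty and that $H$ permutes its irreducible components transitively. For the same reason it suffices to find a complete family of orbits in $Z$, with finite repetition, such that the orbits which occur cover a nonempty invariant open subset of $Z$.

\medskip

\noindent\textbf{Step 1: a family with small boundary.}
The variety $Z$ is the $R$-semistable locus of its closure in $\overline Y$, so it has a projective good quotient $\phi:Z\to Z\git R$. Choose a faithful representation $W_0$ of $R$, and put $W=W_0\oplus\det W_0^*\oplus\kk$ and $n=\dim W$. Then $R\subseteq\SL(W)$, and $R$ contains no scalar other than the identity. Fix $N\geq n+\dim Z+\dim R$ and let
\[A=\PP(\Hom(\kk^N,W)).\]
Let $A^\circ\subseteq A$ be the open set of surjective maps. The group $R$ acts freely on $A^\circ$. The complement of $A^\circ$ has codimension at least $N-n+1$, and it is the common zero set of the $n\times n$ minors, which are $R$-invariant sections of $\cO_A(n)$.

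Consider the relative GIT quotient
\[\overline P=\Proj_{Z\git R}\ \bigoplus_{j\geq0}\big(\phi_*\cO_Z\otimes H^0(A,\cO_A(j))\big)^R.\]
This is projective over $Z\git R$, and hence is a projective variety. It is a good quotient of an open subset of $Z\times A$ containing $Z\times A^\circ$. The locus $P\subseteq\overline P$ where some minor is nonzero is a dense open subset and a good quotient of $Z\times A^\circ$. As the action there is free, $Z\times A^\circ\to P$ is a principal $R$-bundle by Luna's slice theorem \cite{Luna}. We obtain a family of orbits
\[P\to[Z/R]\to[Z/H].\]

An $H$-orbit $O$ occurs exactly along the locally closed set $P_O=(O\times A^\circ)/R$, which has pure dimension $\dim O+\dim A-\dim R$. Let $\delta$ be the largest dimension of an $H$-orbit in $Z$, and put
\[e=\delta+\dim A-\dim R.\]
Then $\dim P_O\leq e$ for every $O$, and $\overline P$ has pure dimension $e+\dim Z-\delta$. The boundary $\overline P\setminus P$ is the image of a subset of $Z\times(A\setminus A^\circ)$, so
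\[\dim(\overline P\setminus P)\leq\dim Z+\dim A-(N-n+1)<e.\]

\medskip

\noindent\textbf{Step 2: cutting down.}
Fix an orbit $O_0$ of dimension $\delta$. The closed set
\[B=(\overline P\setminus P)\cup(\overline{P_{O_0}}\setminus P_{O_0})\]
has dimension less than $e$. The set $\cF=\{(z,p)\in Z\times P:p\in P_{Hz}\}$ is constructible, being the image of $H\times Z\times A^\circ$. Embed $\overline P$ in a projective space and apply Lemma \ref{cut} $e$ times with $T=Z$. We get hypersurfaces $D_1,\dots,D_e$ such that the reduced intersection
\[M=\overline P\cap D_1\cap\dots\cap D_e\]
meets every $P_O$ in a finite set. As the hypersurfaces are general, we can also arrange that $M\cap B=\emptyset$. Hence $M$ is a projective variety contained in $P$, and it carries a complete family with finite repetition.

\medskip

\noindent\textbf{Step 3: general orbits occur.}
Since $\dim\overline{P_{O_0}}=e$, the variety $M$ meets $\overline{P_{O_0}}$. It avoids $B$, so it meets $P_{O_0}$. Thus the open subset $M'$ of $M$ where orbits of dimension $\delta$ occur is nonempty. Every component of $M$ has dimension at least $\dim\overline P-e=\dim Z-\delta$. By Remark \ref{rmk count}, the orbits occurring on $M'$ form a constructible set of dimension $\dim Z$. This set is $H$-invariant, so its interior is a nonempty invariant open subset of $Z$, as required.

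\medskip

It remains to identify the special cases. For i) take $R$ trivial. For ii) take $R=L_\beta$ and $H=P_\beta$, and use $[S_\beta/G]\cong[Y^{ss}_\beta/P_\beta]$. For iii) take $R$ to be the image of the grading one-parameter subgroup, and twist its linearisation so that the minimal weight is zero; the $R$-semistable locus is then the $H$-invariant open set $X^0_{\min}$.
\end{proof}

\begin{rmk}\label{rmk closed}
The family constructed above factors through $[Z/R]$. In case i) it is therefore given by a morphism $M\to X$. The image is a closed subvariety of $X$ meeting every $H$-orbit in a finite nonempty set.
\end{rmk}

\section{Compact spaces of orbits}\label{sec compact}

In this section $\kk=\CC$, and we use the notation of $\S$\ref{sec HKKN}. The idea of the proof of Theorem \ref{thmB} is to choose a $K$-orbit in each $G$-orbit continuously over each piece, and then to push these choices towards $C_\beta$ as we approach the boundary of the piece.

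\begin{lemma}\label{section}
Every irreducible $G$-invariant locally closed subvariety of $X$ has a dense invariant Zariski open subset $\Sigma$ with a geometric quotient $Q$ such that $\Sigma/K\to Q$ has a continuous section.
\end{lemma}

\begin{proof}
By Rosenlicht's theorem \cite{Ros} and generic smoothness, we can choose $\Sigma$ with a geometric quotient $\Sigma\to Q$ which is a smooth morphism of nonsingular varieties. Take the closure of its graph in $X\times Q$ and resolve equivariantly. This embeds $\Sigma$ in a nonsingular $G$-variety $\overline\Sigma$, proper over $Q$, with simple normal crossing boundary. After shrinking $Q$, both $\overline\Sigma$ and all intersections of boundary components are smooth over $Q$.

A partition of unity now gives a connection on $\overline\Sigma\to Q$ tangent to the boundary components, and averaging makes it $K$-invariant. Parallel transport trivialises $\Sigma\to Q$ locally and $K$-equivariantly. So $\Sigma/K\to Q$ is a fibre bundle with fibre $K\backslash G/G_x$, where $x\in\Sigma$. This fibre is contractible by Theorem \ref{mostow}, and a bundle with contractible fibre over a manifold has a section.
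\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By properties (1) and (3) in $\S$\ref{sec HKKN}, there is $\epsilon>0$ such that
\[\Omega=\{x\in S_\beta:f(x)\leq\|\beta\|^2+\epsilon\}\]
is compact. The set $S_\beta\setminus GC_\beta$ is constructible and invariant. By Lemma \ref{section} and Noetherian induction, it is a finite disjoint union of invariant locally closed subvarieties $\Sigma_i$ with geometric quotients $Q_i$ and continuous sections $\sigma_i:Q_i\to\Sigma_i/K$. Both $f$ and $\varphi_t$ descend to $X/K$.

Choose continuous functions $\epsilon_i:Q_i\to(0,\epsilon]$ such that $\{\epsilon_i\geq c\}$ is compact for every $c>0$. For $q\in Q_i$, consider the inequality
\begin{equation}\label{small}
f\big(\varphi_t(\sigma_i(q))\big)<\|\beta\|^2+\epsilon_i(q).
\end{equation}
By property (3), the times $t\geq0$ which satisfy it form a nonempty interval, and for fixed $t$ it is an open condition on $q$. A partition of unity therefore gives a continuous function $t_i:Q_i\to[0,\infty)$ such that $t=t_i(q)$ satisfies \eqref{small} for all $q$. Since the flow preserves $G$-orbits,
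\[\tau_i(q)=\varphi_{t_i(q)}(\sigma_i(q))\]
is again a continuous section of $\Sigma_i/K\to Q_i$.

Let $N_\beta$ be the union of $C_\beta$ and the preimages in $X$ of the sets $\tau_i(Q_i)$. By property (4) it meets each $G$-orbit in $S_\beta$ in exactly one $K$-orbit, and $\tau_i$ is a continuous inverse of $(N_\beta\cap\Sigma_i)/K\to Q_i$.

To prove compactness, it is enough to show that each sequence $\tau_i(q_n)$ has a subsequence converging in $N_\beta/K$, because $C_\beta$ is compact. If $(q_n)$ has a subsequence converging in $Q_i$, this follows from the continuity of $\tau_i$. Otherwise $\epsilon_i(q_n)\to0$. A subsequence of $\tau_i(q_n)$ then converges in the compact space $\Omega/K$, and by \eqref{small} its limit lies in $C_\beta/K$.
\end{proof}

\section{Obstructions to projective quotients}\label{sec obstr}

\subsection{Stratifications with projective quotients}

\begin{proof}[Proof of Theorem \ref{thmC}]
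Suppose first that the identity component $T$ of $H$ is a central torus, and let $X\subseteq\PP(V)$ be nonempty, closed and invariant. By Noetherian induction it suffices to find a nonempty invariant open subset of $X$ with a projective geometric quotient.

For $x\in X$ let $\Pi(x)$ be the convex hull of the $T$-weights occurring in $x$, so that $\dim Tx=\dim\Pi(x)$. Choose $x$ for which this dimension takes its largest value $\delta$. Choose a rational point $\theta\in\Pi(x)$ which lies in no polytope of dimension less than $\delta$ spanned by weights of $V$. The set $U=\{y\in X:\theta\in\Pi(y)\}$ is the semistable locus for $T$ after twisting the linearisation by $\theta$. All $T$-orbits in $U$ have dimension $\delta$, so they are closed in $U$, and the projective GIT quotient is a geometric quotient. Since $T$ is central, $H$ preserves each weight space, and hence preserves $U$. Dividing $U/T$ by the finite group $H/T$ gives the required quotient.

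\medskip

Now suppose that ii) fails. We construct $V$ as in the last statement of the theorem. This shows that i) fails, since any finite stratification of $\PP(V)$ has an open stratum.

Let $H'$ be the intersection of the kernels of the characters of $H$, so that $H/H'$ is diagonalisable. If $H'$ were finite, then the identity component $H^0$ would be a torus, and the connected group $[H,H^0]\subseteq H'$ would be trivial. Hence $\dim H'>0$.

Choose a basis $\chi_1,\dots,\chi_\rho$ of a complement to the torsion subgroup in the character group of $H$. If a character $\chi$ equals $\prod\chi_i^{a_i}$ up to torsion, write $|\chi|=\sum|a_i|$. We say that a form $F$ has weight $\chi$ if $F(hv)=\chi(h)F(v)$ for all $h\in H$.

Let $W$ be a faithful representation of $H$, let $N\geq\dim W+\dim H+2$, and put $V_2=W\otimes\kk^N$. There is an integer $c>0$ such that every nonzero form on $V_2$ of degree $j$ and weight $\chi$ satisfies $|\chi|\leq cj$. Indeed, restriction of characters to a maximal torus has finite kernel, and the torus weights of forms of degree $j$ grow at most linearly in $j$. Let $V_1$ be the representation with coordinates $z_0,z_1^{\pm},\dots,z_\rho^{\pm}$, where $z_0$ is invariant and $z_i^\pm$ has weight $\chi_i^{\pm c}$. We take
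\[V=V_1\oplus V_2.\]
Expanding in the coordinates of $V_1$ shows that the bound $|\chi|\leq cj$ also holds for forms on $V$. The group $\GL(N)$ acts on $V_2$, and trivially on $V_1$, and this action commutes with $H$.

Assume that $q:U\to Q\subseteq\PP^r$ is a projective geometric quotient of a nonempty invariant open subset of $\PP(V)$. A general point of $\PP(V)$ has trivial stabiliser. So every fibre of $q$ has dimension at least $\dim H$, and therefore
\begin{equation}\label{finite stab}
\text{every point of $U$ has finite stabiliser in $H$.}
\end{equation}

Write $q=[F_0:\dots:F_r]$, where the $F_i$ are forms of some degree $d$ without a common factor. They have no common zero in $U$. They are unique up to a common scalar, so they all have the same weight $\chi$. Let $E_m$ be the space of all forms on $V$ of degree $md$ and weight $\chi^m$. For $F\in E_m$ the invariant functions $F/F_i^m$ descend to $Q$ and define a section of $\cO_Q(m)$. For large $m$ every such section extends to $\PP^r$, so $E_m$ is spanned by the monomials of degree $m$ in the $F_i$. Fix such an $m$, divisible by $c$ and by the order of the torsion subgroup of the character group.

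The space $E_m$ is stable under $\GL(N)$. It therefore defines a $\GL(N)$-equivariant morphism
\[\psi:U'\to\PP(E_m^*)\]
on the complement $U'\supseteq U$ of its base locus. On $U$ this is $q$ followed by a Veronese embedding. Since $Q$ is projective and $U$ is dense in $U'$, we have $\psi(U')=\psi(U)$.

As $|\chi|\leq cd$, the space $E_m$ contains the monomial
\[z_0^{\,md-m|\chi|/c}\ \prod_i(z_i^{\pm})^{m|a_i|/c},\]
where the sign in the $i$th factor is that of $a_i$. So $U'$ contains a point $x$ of $\PP(V_1)$. This point is fixed by $\GL(N)$, and hence the fibre $\Phi=\psi^{-1}(\psi(x))$ is $\GL(N)$-invariant. Because $\psi(x)\in\psi(U)$, the intersection $\Phi\cap U$ is a single orbit $Hu$.

The orbit $\GL(N)u$ is irreducible, lies in $\Phi$ and meets $U$. So a dense open subset of it lies in $Hu$, and its dimension is at most $\dim H$. If the $V_2$-component of $u$ were nonzero, this dimension would be at least $N-1>\dim H$. Thus $u\in\PP(V_1)$. But then $u$ is fixed by $H'$, contradicting \eqref{finite stab}.
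\end{proof}

\subsection{A lower bound for the number of repetitions}

Let a connected reductive group $G$ act linearly on a projective variety $X$. Assume that $X^{ss}$ is nonsingular and irreducible, and that the locus $X^s$ of stable points (closed orbit and finite stabiliser) is nonempty. Write $\phi:X^{ss}\to Q$ for the GIT quotient and $Q^s=\phi(X^s)$. If $X_j$ is the union of the orbits of dimension $j$ in $X^{ss}\setminus X^s$, then
\[m=\max_j(\dim X_j-j)\]
is the number of parameters on which the strictly semistable orbits depend.

\begin{thm}\label{thm lower}
Suppose that $x\in X^{ss}$ has a closed orbit and a nontrivial connected semisimple stabiliser $G_x$. Let $\nu+\dim G$ be the smallest dimension of an irreducible component of $\phi^{-1}(\phi(x))$. Then in any finite parametrisation of $[X^{ss}/G]$ a general orbit occurs at least
\[\min(\nu+1,\ \dim Q-m)\]
times.
\end{thm}

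The proof shows that a family of smaller degree over $Q$ would be totally ramified along a large subvariety through $\phi(x)$. Over that subvariety a power of an ample line bundle would be trivial, although the fibre over $\phi(x)$ contains a complete curve.

\begin{proof}
Replace the base $M$ by the normalisation of an irreducible component dominating $Q$. The family still has finite repetition, so the induced proper morphism $\psi:M\to Q$ is finite over $Q^s$. Let $d$ be its degree, and assume for a contradiction that
\begin{equation}\label{assume}
d\leq\nu\qquad\text{and}\qquad d\leq\dim Q-m-1.
\end{equation}
Let $\cL$ be an ample line bundle on $M$, and put $q=\phi(x)$.

\medskip

\noindent\textbf{Step 1: localisation.}
Let $M\to Q'\to Q$ be the Stein factorisation of $\psi$. After base change to a connected affine \'etale neighbourhood of $q$, some connected component of $Q'$ has exactly one point $q'$ over $q$. We keep the letter $Q$ for this neighbourhood, and the letters $Q'$ and $M$ for this component and its preimage. Let $Y$ be the base change of $X^{ss}$.

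Then $Y$ is a nonsingular irreducible affine variety with $Y\git G=Q$. The varieties $Q$, $Q'$ and $M$ are normal and irreducible, and $M\to Q'$ is an isomorphism over $Q^s$. The finite morphism $Q'\to Q$ has degree $e\leq d$. The variety $M$ is proper over $Q$ and carries a family of orbits in $Y$ with finite repetition, and $\cL$ is ample on the fibres of $\psi$. By \eqref{assume},
\begin{equation}\label{nonstable}
\dim(Y\setminus Y^s)\leq m+\dim G\leq\dim Y-e-1.
\end{equation}

\medskip

\noindent\textbf{Step 2: the norm of $\cL$ is trivial.}
Since $Q^s$ is normal and $\psi$ is finite over it, $\cL$ has a norm $\Nm\cL$, which is a line bundle on $Q^s$. By \eqref{nonstable} the complement of $Y^s$ has codimension at least two in the nonsingular variety $Y$. So $\phi^*\Nm\cL$ extends to a $G$-linearised line bundle on $Y$.

The group $G_x$ has no nontrivial characters, so this bundle has a nowhere vanishing invariant section on the closed orbit $Gx$. As $Y$ is affine and $G$ is reductive, the section extends to an invariant section on $Y$. Its zero set is closed, invariant and disjoint from $Gx$, so its image in $Q$ is closed and misses $q$. After shrinking $Q$ we may therefore assume that $\Nm\cL$ is trivial on $Q^s$.

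\medskip

\noindent\textbf{Step 3: total ramification.}
Because $G$ is connected, $\kk(Q)=\kk(Y)^G$ is algebraically closed in $\kk(Y)$. Hence $\kk(Y)\otimes_{\kk(Q)}\kk(Q')$ is a field. Let $\pi:Y'\to Y$ be the normalisation of $Y$ in this field; it is a finite $G$-equivariant morphism of degree $e$. The ring $\kk[Y']^G$ is finite over $\kk[Q]$ and lies between $\kk[Q']$ and $\kk(Q')$, so $Y'\git G=Q'$.

The preimage of $Gx$ in $Y'$ consists of closed orbits lying over $q'$, so it is a single orbit. Thus the connected group $G_x$ acts transitively on the finite set $\pi^{-1}(x)$, which must be one point, of local degree $e$.

Let $R$ be an irreducible component through $x$ of the closed set of points of $Y$ having only one preimage in $Y'$. It is $G$-invariant, and it has codimension at most $e-1$ by Theorem \ref{gl}. By \eqref{nonstable} it meets $Y^s$. So $T=\phi(R)$ is an irreducible closed subvariety of $Q$ containing $q$, with
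\begin{equation}\label{dimT}
\dim T=\dim R-\dim G\geq\dim Q-e+1\geq m+2.
\end{equation}
The fibre of $Y'$ over a point of $T^s=T\cap Q^s$ is a single orbit. So each point of $T^s$ has exactly one preimage in $Q'$, and hence in $M$. In particular $\psi^{-1}(T^s)$ is irreducible. Let $M_T$ be the normalisation of its closure in $M$. Then $M_T\to T$ is proper and surjective, and $\dim M_T=\dim T$.

\medskip

\noindent\textbf{Step 4: $\cL^{\otimes e}$ is trivial on $M_T$.}
Trivialise $\cL$ over the preimages of an open cover of $Q^s$. The transition functions of $\Nm\cL$ are the norms of those of $\cL$. If $t\in Q^s$ has a single preimage $t'$, then $(\Nm u)(t)=u(t')^e$ for any such function $u$. So $\psi^*\Nm\cL$ and $\cL^{\otimes e}$ are isomorphic on the preimage of $T^s$ in $M_T$, and by Step 2 the bundle $\cL^{\otimes e}$ is trivial there.

Only strictly semistable orbits occur on the rest of $M_T$. By Remark \ref{rmk count} that part has dimension at most $m$, and so it has codimension at least two by \eqref{dimT}. Since $M_T$ is normal, $\cL^{\otimes e}$ is trivial on all of $M_T$.

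\medskip

\noindent\textbf{Step 5: the fibre over $q$.}
The family gives a principal $G$-bundle $\widetilde M_T\to M_T$ and an equivariant morphism $h:\widetilde M_T\to Y$. As $M_T\to T$ is surjective, the image of $h$ meets some irreducible component $\Phi$ of $\phi^{-1}(q)$. Since $Y$ is nonsingular and $\widetilde M_T$ is irreducible,
\[\dim h^{-1}(\Phi)\geq\dim\widetilde M_T+\dim\Phi-\dim Y\geq\dim T-\dim Q+\nu+\dim G.\]
By \eqref{assume} and \eqref{dimT}, the fibre of $M_T$ over $q$ therefore has dimension at least $\nu-e+1\geq1$. This fibre is projective and $\cL$ is ample on it, which contradicts Step 4.
\end{proof}

\begin{rmk}
The bound is unbounded for every nontrivial connected semisimple group $G$. Take $X=\PP(\kk\oplus W^{\oplus N})$ with $W$ faithful, and $x=[1:0]$. By the Hilbert--Mumford criterion, every component of the null cone of $W^{\oplus N}$ has dimension at least $N$, and the non-stable locus has codimension at least $N-\dim G$. So both $\nu$ and $\dim Q-m$ are at least $N-2\dim G$.
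\end{rmk}

\section{Applications}\label{sec appl}

We now turn to the three moduli problems discussed in \cite[$\S$5]{BHK}.

\subsection{Hypersurfaces in a complete toric variety}

The automorphism group of a complete simplicial toric variety is a linear algebraic group \cite{Cox}, which need not be reductive. Remark \ref{rmk closed} gives the following, with no restriction on the singularities or automorphisms of the hypersurfaces.

\begin{corollary}
Let $|D|$ be a complete linear system on a complete simplicial toric variety, and let $H$ be the group of automorphisms preserving the class of $D$. Then there is a closed subvariety of $|D|$ which contains a finite, nonzero number of members of every $H$-orbit.
\end{corollary}

\subsection{Sheaves on a projective scheme}

Let $B$ be a polarised projective scheme, and let $\tau$ be a Harder--Narasimhan type of pure sheaves on $B$. For a suitable Quot scheme and linearisation, the sheaves of type $\tau$ are parametrised by a closed invariant subscheme $Q^\tau$ of an HKKN stratum for a special linear group, and the orbits in $Q^\tau$ are the isomorphism classes \cite{HK}; see also \cite[Remark 5.1]{BHK}. Theorem \ref{thmA} applies to this closed subscheme, and the set $N_\beta$ of Theorem \ref{thmB} meets it in a compact set.

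\begin{corollary}
There are a projective variety $M$ and an $M$-flat sheaf on $B\times M$, all of whose fibres have type $\tau$, such that every sheaf of type $\tau$ occurs a finite, nonzero number of times. If $\kk=\CC$, then a compact subset of $Q^\tau$ meets every isomorphism class in exactly one orbit of the special unitary group.
\end{corollary}

The type $\tau$ may have any length, and nothing is assumed about the stability of the subquotients or about endomorphism algebras. We can now prove the estimate stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thmD}]
In the usual construction \cite{New}, the semistable rank two bundles with trivial determinant are parametrised by a nonsingular irreducible semistable locus $X^{ss}$ for a projective general linear group $G$. The stabiliser of a point representing $E$ is $\Aut(E)/\GG_m$, and $\dim Q=3g-3$. A family of such bundles gives a morphism to $[X^{ss}/G]$.

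We apply Theorem \ref{thm lower} to the trivial bundle, whose orbit is closed and whose stabiliser is $\PGL(2)$. A strictly semistable bundle is an extension of $L^{-1}$ by a line bundle $L$ of degree $0$. There are three kinds:
\begin{itemize}
\item split extensions, which depend on $g$ parameters;
\item non-split extensions with $L^2\not\cong\cO_C$, which depend on $g+(g-2)$ parameters;
\item non-split extensions with $L^2\cong\cO_C$, which depend on $g-1$ parameters.
\end{itemize}
So $m=2g-2$. The fibre of $\phi$ through the trivial bundle consists of the extensions of $\cO_C$ by $\cO_C$, and it is irreducible. The non-split ones are classified by $\PP(H^1(C,\cO_C))=\PP^{g-1}$ and have stabiliser $\GG_a$, so $\nu=g-2$. Hence $\nu+1=\dim Q-m=g-1$, which proves the lower bound.

For the upper bound we use the Hecke correspondence \cite{NR,Hwang}. Fix $p\in C$, and let $N$ be the moduli space of stable rank two bundles with determinant $\cO_C(p)$. The ample generator $\Theta$ of its Picard group is very ample \cite{BV}. Elementary modifications at $p$ form a $\PP^1$-bundle $P\to N$, of dimension $3g-2$, which carries a family of semistable bundles with trivial determinant. The set $P_E$ where a bundle $E$ occurs is the image of an open subset of $\PP(E_p)$. When $E$ is stable it is a complete rational curve on which $\Theta$ has degree $2$. The fibres of $P\to N$ are not contracted by $P\to Q$, since the determinant line bundle has degree $1$ on them. So each $P_E\to N$ has finite fibres.

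Embed $N$ by $\Theta$, and apply Lemma \ref{cut} to the images of the sets $P_E$, with parameter space $T=P$. We obtain a hypersurface of degree $3g-2$ whose preimage in $P$ meets every $P_E$ in a finite set. In the resulting complete family each stable bundle occurs at least once and at most $2(3g-2)$ times. Finally we add a finite parametrisation of the closed strictly semistable locus, which exists by Theorem \ref{thmA}.
\end{proof}

\subsection{Singular curves}

The $\delta$-invariant of a reduced curve is the colength of its structure sheaf in that of its normalisation. We use the description of curve singularities by subalgebras of a fixed algebra, due to Rosenlicht and Serre and developed in families in \cite{Ishii,BGS}.

\begin{corollary}\label{cor curves}
Fix $g\geq2$ and $\delta\geq0$. There is a flat family of connected reduced projective curves of arithmetic genus $g$, over a projective base, in which no curve occurs infinitely often and every such curve with $\delta$-invariant at most $\delta$ occurs.
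\end{corollary}

\begin{proof}
Mark the preimages $p_i$ of the singular points on the normalisation. Record the genera of the components, the distribution of the $p_i$ among them, the sets $I_1,\dots,I_k$ of markings lying over each singular point, and the local invariants $\delta_1,\dots,\delta_k$. There are finitely many possibilities for these data, so we may fix one.

Each marked component is either stable, or rational with one or two markings. Choose a projective variety $T$ with a finite surjective morphism to the product of the stacks $\overline{\mathcal M}_{h,n}$ attached to the stable components \cite{KV}. Let $\mathcal C\to T$ be the disjoint union of the universal curves and of constant copies of the remaining marked rational curves. Let $H$ be the product of the automorphism groups of these marked rational curves.

The conductor of the $j$th singularity has colength at most $2\delta_j$ in the normalisation. So that singularity is determined by a subalgebra of codimension $\delta_j$ in the ring of functions on the divisor $2\delta_j\sum_{i\in I_j}p_i$, whose elements take equal values at the points $p_i$ with $i\in I_j$. Such choices of subalgebras form a closed subvariety $X$ of a product of Grassmann bundles over $T$. This is a projective variety with an action of $H$. Pinching $\mathcal C$ along the subalgebras gives a flat family of connected reduced curves of genus $g$ over $X$. It contains every curve with the given data, and its members are isomorphic along each $H$-orbit.

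A given curve occurs on only finitely many $H$-orbits. Indeed, the corresponding fibre of $\mathcal C$ is its normalisation at one of finitely many sets of singular points, and it can be labelled in finitely many ways. This leaves finitely many points of $T$, and the stable components have finite automorphism groups. We now restrict the family to the closed subvariety of $X$ provided by Remark \ref{rmk closed}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDHK} G.~B\'erczi, B.~Doran, T.~Hawes and F.~Kirwan, \emph{Projective completions of graded unipotent quotients}, arXiv:1607.04181.

\bibitem{BHK} G.~B\'erczi, V.~Hoskins and F.~Kirwan, \emph{Stratifying quotient stacks and moduli stacks}, in Geometry of Moduli, Abel Symp. 14, Springer, 2018.

\bibitem{BBS} A.~Bia{\l}ynicki-Birula and A.~J.~Sommese, \emph{Quotients by $\CC^*$ and $\SL(2,\CC)$ actions}, Trans. Amer. Math. Soc. 279 (1983).

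\bibitem{BGS} S.~Bozlee, C.~Guevara and D.~Smyth, \emph{A stratification of moduli of arbitrarily singular curves}, arXiv:2307.10013.

\bibitem{BV} S.~Brivio and A.~Verra, \emph{On the theta divisor of $SU(2,1)$}, Internat. J. Math. 10 (1999).

\bibitem{CM} G.~Cooper and L.~Modin, \emph{Intrinsic non-reductive geometric invariant theory and moduli spaces of principal bundles with non-reductive structure groups}, arXiv:2610.38837.

\bibitem{Cox} D.~Cox, \emph{The homogeneous coordinate ring of a toric variety}, J. Algebraic Geom. 4 (1995).

\bibitem{GL} T.~Gaffney and R.~Lazarsfeld, \emph{On the ramification of branched coverings of $\PP^n$}, Invent. Math. 59 (1980).

\bibitem{HHJ} E.~Hamilton, V.~Hoskins and J.~Jackson, \emph{Relative geometric invariant theory: reductive and non-reductive}, arXiv:2609.05942.

\bibitem{Hess} W.~Hesselink, \emph{Uniform instability in reductive groups}, J. Reine Angew. Math. 303/304 (1978).

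\bibitem{HJ} V.~Hoskins and J.~Jackson, \emph{Quotients by parabolic groups and moduli spaces of unstable objects}, preprint, 2021.

\bibitem{HK} V.~Hoskins and F.~Kirwan, \emph{Quotients of unstable subvarieties and moduli spaces of sheaves of fixed Harder--Narasimhan type}, Proc. London Math. Soc. 105 (2012).

\bibitem{Hwang} J.-M.~Hwang, \emph{Tangent vectors and Hecke curves on the moduli space of rank 2 vector bundles over an algebraic curve}, Duke Math. J. 101 (2000).

\bibitem{Ishii} S.~Ishii, \emph{Moduli of subrings of a local ring}, J. Algebra 67 (1980).

\bibitem{Kempf} G.~Kempf, \emph{Instability in invariant theory}, Ann. of Math. 108 (1978).

\bibitem{KN} G.~Kempf and L.~Ness, \emph{The length of vectors in representation spaces}, in Lecture Notes in Math. 732, Springer, 1979.

\bibitem{K} F.~Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Princeton University Press, 1984.

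\bibitem{K2} F.~Kirwan, \emph{Partial desingularisations of quotients of nonsingular varieties and their Betti numbers}, Ann. of Math. 122 (1985).

\bibitem{Kol} J.~Koll\'ar, \emph{Quotient spaces modulo algebraic groups}, Ann. of Math. 145 (1997).

\bibitem{KV} A.~Kresch and A.~Vistoli, \emph{On coverings of Deligne--Mumford stacks and surjectivity of the Brauer map}, Bull. London Math. Soc. 36 (2004).

\bibitem{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem{Luna} D.~Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France 33 (1973).

\bibitem{Modin} L.~Modin, \emph{Moduli spaces for $\Theta$-strata and non-reductive quotients}, preprint, 2025.

\bibitem{Mos} G.~D.~Mostow, \emph{On covariant fiberings of Klein spaces}, Amer. J. Math. 77 (1955); part II, ibid. 84 (1962).

\bibitem{GIT} D.~Mumford, J.~Fogarty and F.~Kirwan, \emph{Geometric invariant theory}, 3rd ed., Springer, 1994.

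\bibitem{NR} M.~S.~Narasimhan and S.~Ramanan, \emph{Geometry of Hecke cycles I}, in C.~P.~Ramanujam, a tribute, Springer, 1978.

\bibitem{Ness} L.~Ness, \emph{A stratification of the null cone via the moment map}, Amer. J. Math. 106 (1984).

\bibitem{New} P.~E.~Newstead, \emph{Introduction to moduli problems and orbit spaces}, Tata Institute Lectures, 1978.

\bibitem{Ros} M.~Rosenlicht, \emph{A remark on quotient spaces}, An. Acad. Brasil. Ci\^enc. 35 (1963).

\bibitem{Sesh} C.~S.~Seshadri, \emph{Quotient spaces modulo reductive algebraic groups}, Ann. of Math. 95 (1972).

\bibitem{Zhang} X.~Zhang, \emph{Proper good quotients for $\mathbf G_m$-actions}, arXiv:2406.09912.

\end{thebibliography}

\end{document}
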